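\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\ve}{\varepsilon}
\newcommand{\tA}{\widetilde A}
\newcommand{\tB}{\widetilde B}
\newcommand{\Non}{N_{\mathrm{on}}}
\newcommand{\Nout}{N_{\mathrm{out}}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Concurrent lines over an arbitrary field]{Concurrent lines on del Pezzo surfaces of degree one over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Luijk and Winter bounded the number of exceptional curves through a point of a del Pezzo surface of degree one over an algebraically closed field, both on and outside the ramification curve of the bi-anticanonical map. For every field $k$, finite or infinite, we determine the two exact maxima for exceptional curves defined over $k$. Over $\mathbb Q$ and $\mathbb R$, for instance, they are ten and nine. Over an algebraically closed field we also determine all configurations, of any size, formed by the exceptional curves through a point. There are 117 in characteristic 2, 134 in characteristic 3, and 139 in every other characteristic. The proofs need no computer.
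\end{abstract}

\maketitle

\section{Introduction}

Del Pezzo surfaces are the smooth, projective, geometrically integral surfaces $X$ for which $-K_X$ is ample. Their exceptional curves, which we call \emph{lines}, become more numerous as the degree $K_X^2$ drops. Over an algebraically closed field a cubic surface has 27 lines, at most three of them through any point, and a surface of degree 2 has 56 lines, at most four through any point.

In degree 1 there are 240 lines, and the answer depends on the position of the point with respect to the double cover $\varphi$ of a quadric cone given by $|-2K_X|$. Van Luijk and Winter \cite[Theorems 1.1 and 1.2]{vLW} proved, with the help of a computer, that a point on the ramification curve of $\varphi$ lies on at most 10 lines (16 in characteristic 2), and any other point on at most 10 lines (12 in characteristic 3). They showed that these bounds are attained in all cases but one, in characteristic 5, which was settled by Martin and Wagener \cite{MW}.

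Let $k$ be any field, with characteristic $p\geq0$ and $q\leq\infty$ elements. A \emph{$k$-line} is a line defined over $k$. Let $\Non(k)$ be the largest number of $k$-lines through a $k$-point on the ramification curve, taken over all del Pezzo surfaces of degree 1 over $k$. Define $\Nout(k)$ in the same way for points outside the ramification curve. The other lines of the surface need not be defined over $k$. We determine both numbers for all $k$.

\begin{theorem}\label{thm1}
We have $\Non(k)=\min(q+1,10)$ if $p\neq2$, and $\Non(k)=\min(4\log_2q,16)$ if $p=2$.
\end{theorem}

\begin{theorem}\label{thm2}
If $16\leq q\leq\infty$, then $\Nout(k)$ equals
\begin{itemize}
\item $12$ if $p=3$;
\item $10$ if $p=5$, or if $p\neq3$ and $k$ contains a primitive third or fifth root of unity;
\item $8$ if $p=2$, the field $k$ does not contain $\F_4$, and no elliptic curve over $k$ has a $k$-point of order $30$;
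\item $9$ in all other cases.
\end{itemize}
For the remaining fields the values are as follows.
$$\begin{array}{c|ccccccccc}
q&2&3&4&5&7&8&9&11&13\\ \hline
\Nout(\F_q)&3&5&6&6&9&7&9&9&9
\end{array}$$
\end{theorem}

For example, $\Nout(\mathbb Q)=\Nout(\mathbb R)=9$ and $\Nout(\F_2(t))=8$.

Over an algebraically closed field we replace the bounds of \cite{vLW} by a classification. The lines correspond to the roots of the root system $\Phi$ of type $E_8$. A \emph{subsystem} $\Sigma$ is the set of roots in a nonzero sublattice spanned by roots, and its \emph{index} is the index of that sublattice in its primitive closure. Up to the Weyl group $W$ there are 76 subsystems \cite{Dyn}. Let $h(\Sigma)$ be the largest Coxeter number of a component of $\Sigma$. Let $B(\Sigma)$ be a base of $\Sigma$, and let $\tB(\Sigma)$ be obtained from it by adding the lowest root of each component with Coxeter number $h(\Sigma)$. Put
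$$\mathcal N=\{6A_1,\ 7A_1,\ 8A_1,\ A_3{+}4A_1,\ 2A_3{+}2A_1,\ D_4{+}3A_1,\ D_4{+}4A_1,\ 2D_4,\ D_6{+}2A_1\}.$$

\begin{theorem}\label{thm3}
Let $k$ be algebraically closed. The nonempty subsets of $\Phi$ that occur as the set of all lines through a point of a del Pezzo surface of degree $1$ over $k$ are exactly the sets $B(\Sigma)$ and $\tB(\Sigma)$, with the following ones removed.
\begin{itemize}
\item[(i)] For $p\neq2,3$: the $B(\Sigma)$ with $\Sigma=7A_1,\ 8A_1,\ D_4{+}4A_1$, and the $\tB(\Sigma)$ with $\Sigma\in\mathcal N$ or $\Sigma=4A_2$.
\item[(ii)] For $p=3$: the $B(\Sigma)$ with $\Sigma=7A_1,\ 8A_1,\ D_4{+}4A_1,\ 4A_2$, and the $\tB(\Sigma)$ with $\Sigma\in\mathcal N$ or $\Sigma=3A_2{+}A_1,\ A_5{+}A_2,\ A_5{+}A_2{+}A_1,\ E_6{+}A_2,\ A_8$.
\item[(iii)] For $p=2$: the $B(\Sigma)$ with $\Sigma\in\mathcal N$, and the $\tB(\Sigma)$ with $\Sigma$ of even index and not of type $4A_1$, $8A_1$ or $A_2{+}4A_1$.
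\end{itemize}
This leaves $139$, $134$ and $117$ orbits under $W$, respectively.
\end{theorem}

Parts of these questions have been studied before. Desjardins, Fu, Isham and Winter \cite{DFIW} list nine candidate configurations of ten concurrent lines, and exclude two of them in characteristic 0. By Theorem \ref{thm3} exactly three occur when $p\neq2,3$. They also find ten concurrent lines outside the ramification curve over $\F_{19}$, and none over $\F_p$ for $p\leq17$ or $p=23$, in agreement with Theorem \ref{thm2}. Desjardins and Winter \cite{DW} left open thirteen configurations of eight lines through a non-torsion point in characteristic 0, and van Luijk and de Vries \cite{vLdV} gave an example. All thirteen occur over $\mathbb C$ (Remark \ref{thirteen}).

Our method is to restrict divisor classes to the anticanonical curve through the point. Relations between lines are specialized to this curve in \cite{vLW} and \cite{DW}, and lines are counted on such curves in \cite{MW}. That a surface can be recovered from the restriction map is a classical idea \cite{Loo,Mer}. For cuspidal cubics over finite fields, the Galois-equivariant version that we need appears in work of Karras \cite[Theorem A]{Kar}. Our key step is Proposition \ref{key}: each configuration forces an explicit finite group into the anticanonical curve. We do not use the bounds of \cite{vLW}.

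Section \ref{diagram} translates the problem into one about the $E_8$ lattice. Sections \ref{on} and \ref{out} prove the upper bounds in Theorems \ref{thm1} and \ref{thm2}, and Section \ref{class} proves Theorem \ref{thm3}. The examples in Section \ref{examples} show that all upper bounds are attained.

\section{The diagram of a point}\label{diagram}

We use standard facts on del Pezzo surfaces from \cite[Chapter IV]{Man} and \cite[Section 9.4]{Poo}, and on root systems from \cite{Bou}. Let $k^s$ be a separable closure of $k$, with Galois group $\Gamma$. A del Pezzo surface $X$ of degree 1 over $k$ is a smooth sextic
$$y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad a_i\in k[z,w],$$
in $\PP(2,3,1,1)$. The members of $|-K_X|$ are the fibers of $(z:w)$. They are Weierstrass cubics with the base point $O=(1:1:0:0)$ as origin. The covering involution $\iota$ of $\varphi$ is negation on each of them, and a point other than $O$ is on the ramification curve exactly when $\iota$ fixes it.

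For a possibly singular Weierstrass cubic $F$ over $k$, we write $J$ for its smooth locus. Geometrically this group is an elliptic curve, $\mathbb G_m$ or $\mathbb G_a$. In the last case we call $J$ \emph{additive}, and every nonzero torsion point then has order $p$. For an abelian group $G$ and a prime $\ell$, put $d_\ell(G)=\dim_{\F_\ell}G[\ell]$. Using the Weil pairing we have:
\begin{equation}\label{weil}
\begin{gathered}
\text{if $J$ is not additive, then $d_\ell(J(k))\leq2$, and equality implies}\\
\text{that $\ell\neq p$ and that $k$ contains a primitive $\ell$-th root of unity.}
\end{gathered}
\end{equation}

Let $\Lambda=K_X^\perp\subset\Pic X_{k^s}$, with the negative $\langle\cdot,\cdot\rangle$ of the intersection form. This is the $E_8$ lattice. In orthonormal coordinates $\ve_1,\dots,\ve_8$ it is spanned by the $\ve_i\pm\ve_j$ and by $\eta=\frac12\sum\ve_i$. For a root $\alpha\in\Phi$, let $e_\alpha$ be the line of class $\alpha-K_X$. Then $e_\alpha\cdot e_\beta=1-\langle\alpha,\beta\rangle$ and $\iota(e_\alpha)=e_{-\alpha}$, and $e_\alpha$ is a $k$-line exactly when $\Gamma$ fixes $\alpha$. We call a homomorphism from a sublattice of $\Lambda$ to an abelian group \emph{regular} if its kernel contains no root.

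\begin{lemma}\label{restrict}
Let $F\in|-K_X|$ be defined over $k$. The restriction map $\chi\colon\Lambda\to\Pic^0F_{k^s}=J(k^s)$ is $\Gamma$-equivariant and regular, and $e_\alpha$ meets $F$ only in the point $\chi(\alpha)$, transversally.
\end{lemma}
\begin{proof}
Equivariance is clear. No line contains $O$: otherwise the anticanonical curve through a second point of the line, which is integral of arithmetic genus 1, would meet it twice. As $e_\alpha\cdot F=1$, the two curves meet transversally in one point $Q\in J(k^s)\setminus\{O\}$. Since $-K_X$ restricts to $(O)$, the class $\alpha$ restricts to $(Q)-(O)$.
\end{proof}

\begin{proposition}\label{construct}
Let $F$ be a Weierstrass cubic over $k$, let $\Gamma$ act continuously by isometries on the $E_8$ lattice $\Lambda$, and let $\chi\colon\Lambda\to J(k^s)$ be regular and equivariant. Then these data come from a del Pezzo surface of degree $1$ over $k$ as in Lemma \ref{restrict}.
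\end{proposition}
\begin{proof}
Write $\Lambda=K^\perp$ in the lattice $I$ with standard basis $E_0,\dots,E_8$, where $K=-3E_0+E_1+\dots+E_8$. Then $I=\Z K\oplus\Lambda$. Let $\Gamma$ fix $K$, and extend $\chi$ to $I\to\Pic F_{k^s}$ by $\chi(-K)=(O)$. The class $\chi(E_0)$ has degree 3 and embeds $F_{k^s}$ in $\PP^2$. For $i\geq1$ we have $\chi(E_i)=(Q_i)$ with $Q_i\in J(k^s)$.

Suppose that two of the $Q_i$ coincide, or three are collinear, or six lie on a conic, or all lie on a cubic singular at one of them. By B\'ezout's theorem, $\chi$ then kills, up to renumbering, one of the roots
$$E_1-E_2,\quad E_0-E_1-E_2-E_3,\quad 2E_0-E_1-\dots-E_6,\quad -K-E_1.$$
So the $Q_i$ are in general position. Their blow-up is a del Pezzo surface $Y$ over $k^s$, with an anticanonical embedding $j\colon F_{k^s}\to Y$ and an isometry $\mu\colon I\to\Pic Y$ such that $\mu(K)=K_Y$ and $j^*\mu=\chi$.

Such a triple $(Y,j,\mu)$ is unique up to unique isomorphism. Indeed, contracting the lines of classes $\mu(E_1),\dots,\mu(E_8)$ recovers the construction, and an automorphism of $\PP^2$ that fixes a plane cubic pointwise is trivial. For $\gamma\in\Gamma$, equivariance shows that $(Y^\gamma,j^\gamma,\mu^\gamma\circ\gamma^{-1})$ is another such triple. The resulting isomorphisms $Y^\gamma\to Y$ satisfy the cocycle condition by uniqueness. All data are defined over a finite Galois extension and $Y$ is projective, so $(Y,j)$ descends to $k$, with the prescribed action on $I$.
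\end{proof}

We therefore have to study the fibers of regular homomorphisms on $\Phi$. For a subsystem $\Sigma$, let $L=\Z\Sigma$, let $\overline L$ be its primitive closure in $\Lambda$, and put $H=\overline L/L$. The subsystems with $H=0$ are called \emph{primitive}; up to $W$ they are given by the subdiagrams of the Dynkin diagram $E_8$. Table \ref{tab} lists the other 36 orbits. It is taken from \cite{OS}, with the three types $7A_1$, $8A_1$, $D_4+4A_1$ from \cite{Dyn} added. For these three, $H$ is killed by 2 and $\overline L$ is $E_7$, $E_8$, $E_8$. The table shows:
\begin{equation}\label{divides}
\text{if $\Sigma\neq A_2+4A_1$, then every prime that divides $|H|$ divides $h(\Sigma)$.}
\end{equation}

\begin{table}[ht]
$$\begin{array}{c|l}
H&\Sigma\\ \hline
\Z/2&4A_1,\ 5A_1,\ A_2{+}4A_1,\ A_3{+}2A_1,\ A_3{+}3A_1,\ A_3{+}A_2{+}2A_1,\\
&2A_3,\ A_5{+}A_1,\ A_5{+}2A_1,\ A_7,\ D_4{+}2A_1,\ D_4{+}A_3,\\
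&D_5{+}2A_1,\ D_6{+}A_1,\ D_8,\ E_7{+}A_1\\
\Z/3&3A_2,\ 3A_2{+}A_1,\ A_5{+}A_2,\ A_8,\ E_6{+}A_2\\
\Z/4&2A_3{+}A_1,\ A_7{+}A_1,\ D_5{+}A_3\\
\Z/5&2A_4\\
\Z/6&A_5{+}A_2{+}A_1\\
(\Z/2)^2&6A_1,\ A_3{+}4A_1,\ D_4{+}3A_1,\ 2D_4,\ D_6{+}2A_1\\
\Z/2\times\Z/4&2A_3{+}2A_1\\
(\Z/3)^2&4A_2\\
(\Z/2)^3&7A_1,\ D_4{+}4A_1\\
(\Z/2)^4&8A_1
\end{array}$$
\caption{The imprimitive subsystems of $E_8$.}\label{tab}
\end{table}

A base of $\Sigma$ defines the height $\hgt\colon L\otimes\mathbb Q\to\mathbb Q$, the linear form with value 1 on the base. It is the inner product with half the sum of the positive roots, so it takes values in $\frac12\Z$ on the dual lattice $L^*$. The heights of the roots in a component with Coxeter number $h$ are $\pm1,\dots,\pm(h-1)$. The next lemma is classical.

\begin{lemma}\label{cyclic}
Let $\Sigma$ be irreducible and $f\colon\Z\Sigma\to\Z/n$ regular. Then $n\geq h(\Sigma)$. If equality holds, then $f$ has value $1$ on some base of $\Sigma$.
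\end{lemma}
\begin{proof}
Write $f=\langle\cdot,\lambda\rangle\bmod n$ with $\lambda\in(\Z\Sigma)^*$. By regularity $\lambda/n$ lies in an open alcove. After adding an element of $n\Z\Sigma$ to $\lambda$ and choosing a suitable base, it lies in the fundamental alcove. Then $\langle\cdot,\lambda\rangle$ is at least 1 on the base and at most $n-1$ on the highest root, which has height $h(\Sigma)-1$.
\end{proof}

In Propositions \ref{shape} and \ref{key}, let $\Lambda_0\subset\Lambda$ be a primitive sublattice, $\chi\colon\Lambda_0\to G$ a regular homomorphism, and $P\in G$ an element of order $n\leq\infty$ such that
$$S=\{\alpha\in\Phi\cap\Lambda_0:\chi(\alpha)=P\}$$
is not empty. Put $\Sigma=\Phi\cap\Z S$.

\begin{proposition}\label{shape}
Either $n>h(\Sigma)$ and $S=B(\Sigma)$, or $n=h(\Sigma)$ and $S=\tB(\Sigma)$.
\end{proposition}
\begin{proof}
Distinct $\alpha,\beta\in S$ satisfy $\langle\alpha,\beta\rangle\leq0$, since otherwise $\alpha-\beta$ is a root in the kernel. Join them by $-\langle\alpha,\beta\rangle$ edges. The Gram matrix is positive semidefinite, so each component of this graph is a finite or affine Dynkin diagram. Removing the extending vertex from each affine component leaves a base of $\Sigma$, and $\chi(\alpha)=\hgt(\alpha)P$ on $\Sigma$. Regularity gives $n\geq h(\Sigma)$. Finally, $S$ consists of the roots in $\Sigma$ of height $1$ or $1-n$.
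\end{proof}

We name $S$ by this graph, its \emph{diagram}. For instance, $\tB(3A_2+A_1)=3\tA_2+A_1$. We have $|S|=r+a$, where $r$ is the rank of $\Sigma$ and $a\leq r$ is the number of affine components.

For any set $S$ of the form $B(\Sigma)$ or $\tB(\Sigma)$, let $M\subset L$ be spanned by the differences of elements of $S$. The height identifies $L/M$ with $\Z$ in the first case and with $\Z/h(\Sigma)$ in the second. Define
$$T=(\Lambda/M)_{\mathrm{tors}}\subset\overline L/M.$$
If $S=\tB(\Sigma)$, then $T=\overline L/M$ has order $h(\Sigma)\,|H|$.

\begin{lemma}\label{rank}
We have $d_\ell(T)=d_\ell(H)+1$ if $S=\tB(\Sigma)$ and $\ell\mid h(\Sigma)$, and $d_\ell(T)=d_\ell(H)$ otherwise.
\end{lemma}
\begin{proof}
The map $T[\ell]\to H[\ell]$ has kernel $(L/M)[\ell]$, so we must show that it is onto. Take $x\in\overline L$ with $\ell x\in L$. It suffices to show that $\hgt(x)\in\Z$: we can then change $x$ by an element of $L$ to get height 0, and hence $\ell x\in M$.

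For odd $\ell$ this follows from $\hgt(x)\in\frac12\Z\cap\frac1\ell\Z$. For $\ell=2$ we may assume that $2x$ is the sum of a subset $I$ of the base. As $\langle x,\alpha\rangle\in\Z$, each $\alpha\in I$ has an even number of neighbors in $I$. Since $I$ is a forest, it has no edges. So $\hgt(x)=|I|/2=\langle x,x\rangle\in\Z$.
\end{proof}

\begin{proposition}\label{key}
If $\Sigma\neq8A_1$, then $\chi$ induces an injection $T\to G$.
\end{proposition}
\begin{proof}
First, every nonzero class in $H$ contains a root. Indeed, it is represented by a sum of minuscule weights, at most one for each component of $\Sigma$. A minuscule weight of a component of rank $m$ has norm at most $m/2$, with equality only for $A_1$. So the norm of this representative is an even integer less than 4.

Suppose that $x\in\overline L$ represents a nonzero element of $T$ and that $\chi(x)=0$. Then $x\notin L$, because $L/M$ is either torsion free or mapped injectively by $\chi$. By the first paragraph, $L'=L+\Z x\subset\Lambda_0$ is spanned by a subsystem $\Sigma'\supsetneq\Sigma$ of the same rank. The group $\chi(L')$ is generated by $P$.

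Assume $S=B(\Sigma)$. Then $\hgt(x)=0$, so the height is integral on $L'$ and $\chi=\hgt(\cdot)P$ there. No root of $\Sigma'$ has height 0, so those of positive height form a positive system, in which the roots of height 1 are simple. Hence $S$ is a base of $\Sigma'$, contradicting $L'\neq L$.

Assume $S=\tB(\Sigma)$. Let $\Sigma_1$ be a component of $\Sigma'$ not contained in $\Sigma$. It has a proper subsystem of full rank, so it is not of type $A$. Thus it has rank at least 4, and $h(\Sigma_1)\geq6$. No base of $\Sigma_1$ lies in $S$, so $n>h(\Sigma_1)$ by Lemma \ref{cyclic}. Now $\Sigma$ has a component $\Sigma_2$ with Coxeter number $n\geq7$, hence of rank at least 5. Applying Lemma \ref{cyclic} to the height of $\Sigma_1$ modulo $h(\Sigma_1)$ shows that $\Sigma_2\not\subset\Sigma_1$. So $\Sigma_1$ and $\Sigma_2$ are orthogonal, which is impossible in rank 8.
\end{proof}

There is a converse.

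\begin{lemma}\label{generic}
Let $S$ be of the form $B(\Sigma)$ or $\tB(\Sigma)$. The map $\Lambda\to\Lambda/M$ is regular, and $S$ is one of its fibers on $\Phi$. If $J$ is not additive, $J(k)$ is infinite, and $T$ embeds in $J(k)$, then $S$ is also a fiber of a regular homomorphism $\Lambda\to J(k)$.
\end{lemma}
\begin{proof}
A root in $M$ or in $S+M$ lies in $\Sigma$, so the first claim follows by looking at its height. Write $\Lambda/M\cong T\oplus\Z^d$. The extensions to $\Lambda/M$ of the embedding of $T$ are parametrized by $J(k)^d$, which is dense in the irreducible variety $J^d$. Each nonzero element of $\Lambda/M$ is killed only on a proper closed subset, and only finitely many elements have to survive.
\end{proof}

\begin{remark}\label{three}
Suppose that $S$ has a component $\tA_2$, spanning a lattice $A$. The differences of its three roots span $3A^*$, so $3A^*\subset M$. In particular, if $S\supset3\tA_2$, then these nine roots span a lattice with primitive closure $E_6$, and $3E_6^*\subset M$.

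In that case, let $v_1,v_2,v_3$ be the three roots that project to a fixed minimal vector $u$ of $E_6^*$. Then $\Lambda=E_6\oplus\Z v_1\oplus\Z v_2$ as a group, and $v_1+v_2+v_3=3u\in M$. The roots orthogonal to $E_6$ are the $v_i-v_j$. Every other root outside $E_6$ is congruent to some $\pm v_i$ modulo $E_6$.
\end{remark}

In the next three sections, $P\in X(k)$ is a point on at least one $k$-line, $F$ is the anticanonical curve through $P$, and $\chi$ is the restriction map. We take $\Lambda_0=\Lambda^\Gamma$ and $G=J(k)$, so that $S$ is the set of $k$-lines through $P$. The point $P$ is on the ramification curve exactly when $n=2$.

\section{Proof of Theorem \ref{thm1}}\label{on}

Let $n=2$. By Proposition \ref{shape} we have $S=m\tA_1$ with $m\leq8$. So $S$ consists of $m$ pairs $\{e_\alpha,e_{-\alpha}\}$, and lines in different pairs have intersection number 1.

\begin{lemma}\label{six}
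If $m\geq6$, then $p=2$ and $J$ is additive.
\end{lemma}
\begin{proof}
Replace $\Lambda_0$ by the primitive closure of the span of six pairs. Then $S=6\tA_1$, and $d_2(T)=3$ by Lemma \ref{rank}. Now use Proposition \ref{key} and \eqref{weil}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We have shown that $|S|\leq16$, and that $|S|\leq10$ if $p\neq2$. Let $k$ be finite. There are $q$ rational tangent directions at $P$ other than that of $F$, and lines in different pairs have different directions. So $m\leq q$, which is the required bound for $q=2,4$.

For odd $q$, the involution $\iota$ acts by $-1$ on the tangent line of $F$ at $P$. It acts by $+1$ on the normal line, as it preserves $(z:w)$. It thus has $(q+1)/2$ orbits on the $q$ directions. Each pair occupies an orbit, so $2m\leq q+1$.

Finally, let $q=8$ and $m\geq7$. Then $|J(k)|=8$ by Lemma \ref{six}, and $\Lambda_0$ contains the primitive closure $E_7$ of $7A_1$. The 126 roots of $E_7$ lie in 7 fibers of size at most 14, which is impossible.

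The bounds are attained by Examples \ref{onodd} and \ref{oneven}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{out}

We first find the large diagrams, and then treat the small fields. For $n>2$ every affine component of $S$ has rank at least 2, so $a\leq r/2$.

\begin{proposition}\label{large}
Let $n>2$.
\begin{itemize}
\item[(i)] If $|S|\geq10$, then $S$ is $2\tA_4$, $3\tA_2+A_1$ or $4\tA_2$, and $T$ is $(\Z/5)^2$, $(\Z/3)^2$ or $(\Z/3)^3$, respectively. In the last case $p=3$.
\item[(ii)] If $|S|=9$, then $S=\widetilde E_8$ and $n=30$, or $d_\ell(T)\geq2$ for some $\ell\in\{2,3\}$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $r+a\geq9$, so that $S=\tB(\Sigma)$. If $r\leq6$, then $\Sigma=3A_2$. The primitive subsystems of rank 7 are $E_7$, $D_7$, $A_7$, $E_6+A_1$, $D_5+A_2$, $A_6+A_1$, $A_4+A_3$ and $A_4+A_2+A_1$, and all of them have $a=1$. Hence $\Sigma$ is $E_8$ or appears in Table \ref{tab}.

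The entries with $h(\Sigma)>2$ and $r+a\geq10$ are $2A_4$, $3A_2+A_1$, $4A_2$, $2D_4$ and $2A_3+2A_1$. For the first three, Lemma \ref{rank} and the order of $T$ determine $T$. The last two have $d_2(T)=3$. By Proposition \ref{key} and \eqref{weil}, an equality $d_\ell(T)=3$ forces $J$ to be additive and $n=p=\ell$. This proves (i). Part (ii) follows from \eqref{divides} and Lemma \ref{rank}.
\end{proof}

Let $b=16$ if $p=2$, let $b=12$ if $p=3$, and let $b=10$ otherwise. Applying what we have proved over an algebraic closure, we find for every sublattice $\Lambda'\subset\Lambda$ that
\begin{equation}\label{count}
|\Phi\cap\Lambda'|\leq\min(b,\,2\operatorname{rank}\Lambda')\cdot(|\chi(\Lambda')|-1).
\end{equation}

Now let $k=\F_q$, with Frobenius $\sigma$ acting on $\Lambda$ as $g\in W$. The element $g$ is a product of reflections that fix $\Lambda_0$ pointwise \cite[Chapter V, \S3.3]{Bou}. So $\Lambda_0=R^\perp$, where $R=\Phi\cap\Lambda_0^\perp$, and $g\in W(R)$ fixes no nonzero vector in $\Z R$. If all components of $R$ have type $A$, this means that $g$ is a Coxeter element of $R$. The cases with $\operatorname{rank}\Lambda_0\geq5$ are the following, each a single $W$-orbit.
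\begin{equation}\label{fixed}
\begin{array}{c|ccccccc}
R&\emptyset&A_1&A_2&2A_1&A_3&A_2+A_1&3A_1\\ \hline
\Lambda_0&E_8&E_7&E_6&D_6&D_5&A_5&D_4+A_1
\end{array}
\end{equation}

\begin{lemma}\label{tools}
\begin{itemize}
\item[(i)] Suppose that $g$ is a signed permutation of the $\ve_i$ that fixes $\ve_1$. Then $g\ve_i=\pm\ve_i$ for at most $q+1$ indices $i$.
\item[(ii)] Suppose that $(q,J(k))$ is $(2,\Z/3)$, $(3,\Z/6)$ or $(4,(\Z/3)^2)$. If $x\in\Lambda$ satisfies $g^3x=x$ and $\chi(x+gx+g^2x)\in3J(k)$, then $\chi(x)\in J(k)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The eight divisors $(\chi(\ve_i-\ve_1))+(\chi(-\ve_i-\ve_1))$ on $F$ are distinct by regularity. They lie in one complete linear system of degree 2, which is a projective line over $k$. The $i$-th divisor is rational if $g\ve_i=\pm\ve_i$.

(ii) The group $J(\F_{q^3})$ has order $9$, $18$, $81$, respectively. The trace to $J(k)$ is onto by Lang's theorem, so its kernel has order $3$, $3$, $9$, and therefore equals $J(k)[3]$. If $\chi(x)$ has trace $3Q$ with $Q\in J(k)$, then $\chi(x)-Q$ lies in this kernel.
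\end{proof}

Part (i) of the next lemma is known from \cite{BFL}.

\begin{lemma}\label{small}
\begin{itemize}
\item[(i)] If $q\leq13$, then $\Lambda_0\neq\Lambda$.
\item[(ii)] If $q\leq5$ or $q=8$, then $\operatorname{rank}\Lambda_0\leq6$.
\item[(iii)] If $q\leq5$, then $\operatorname{rank}\Lambda_0\leq5$.
\item[(iv)] If $q\leq3$ and $\operatorname{rank}\Lambda_0=5$, then $q=3$ and $|J(k)|=7$.
\end{itemize}
\end{lemma}
\begin{proof}
For $q=2,3,4,5,7,8,9,11,13$, Hasse's bound gives $|J(k)|\leq5,7,9,10,13,14,16,18,21$, respectively. So (i) follows from \eqref{count}.

(ii) Suppose that $\Lambda_0=E_7$. As $h(E_7)=18$, the group $J(k)$ is not cyclic, by Lemma \ref{cyclic}. For $q=8$ it is then additive by \eqref{weil}. So $|J(k)|\leq9$ in all cases, and \eqref{count} gives $126\leq14\cdot8$, which is false.

(iii) If $R=2A_1$, we may assume that it is spanned by $\ve_7\pm\ve_8$, and Lemma \ref{tools}(i) gives $q\geq7$. Suppose that $\Lambda_0=E_6$, which has 72 roots and Coxeter number 12. Then $J(k)$ is not cyclic. By \eqref{count} it has order at least 7, and at least 9 if $q=5$. By \eqref{weil} this leaves only $q=4$ and $J(k)=(\Z/3)^2$. Each of the eight fibers in $E_6$ has at most $6+3$ roots, so each is $3\tA_2$. For $x\in\Lambda$ we have $x+gx+g^2x\in3E_6^*$, and $\chi$ kills this lattice by Remark \ref{three}. So $\chi(\Lambda)\subset J(k)$ by Lemma \ref{tools}(ii), contradicting \eqref{count}.

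(iv) If $R$ is $A_3$ or $3A_1$, we may assume that it is spanned by $\ve_7\pm\ve_8$ together with $\ve_6-\ve_7$ or $\ve_5-\ve_6$. Then $g\ve_i=\pm\ve_i$ for six indices, so $q\geq5$. Hence $\Lambda_0=A_5$. This lattice contains six vectors whose differences are roots, so $|J(k)|\geq6$ and $q=3$.

Suppose that $J(k)=\Z/6$. By Lemma \ref{cyclic}, the map $\chi$ on $A_5$ is a height modulo 6. The element $g^3$ is a reflection. For $x$ in its fixed lattice $E_7$ we have $x+gx+g^2x\in A_5\cap3A_5^*$. The height of this vector lies in $\Z\cap\frac32\Z=3\Z$. So $\chi(E_7)\subset\Z/6$ by Lemma \ref{tools}(ii), contradicting Lemma \ref{cyclic}.
\end{proof}

\begin{lemma}\label{two}
If $q=2$ and $n>2$, then $|S|\leq3$.
\end{lemma}
\begin{proof}
We have $J(k)=\Z/n$ with $n\in\{3,4,5\}$. By Lemma \ref{small} we have $\operatorname{rank}\Lambda_0\leq4$, and applying part (i) over $\F_8$ gives $g^3\neq1$. In particular $R\neq2A_2$.

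The $k$-lines through $P$ have at most two tangent directions, and lines with the same direction are adjacent in the diagram. If $|S|\geq4$, Proposition \ref{shape} therefore leaves only $A_4$, $2A_2$, $2\tA_2$, $\tA_3$ and $\tA_2+A_1$. The first needs $n>5$, and the next two give $R=2A_2$.

Let $S=\tA_3$, so $n=4$ and $\sigma^2+\sigma+2=0$ on $J$. We may assume that $S$ contains $\ve_1-\ve_2$ and $\ve_2\pm\ve_3$. Then $\chi(2\ve_3)=0$, and $g$ is a signed permutation of $\ve_4,\dots,\ve_8$ with an even number of negative cycles. By Lemma \ref{tools}(i) none of its cycles has length 1. A positive 5-cycle gives $\Lambda_0=A_4$, contradicting Lemma \ref{cyclic}. Two positive cycles give $\operatorname{rank}\Lambda_0=5$. So there is a negative 2-cycle, say $g^2\ve_4=-\ve_4$. The point $Q=\chi(\ve_4-\ve_3)$ satisfies $\sigma^2Q=-Q$, hence $\sigma Q=-Q$, hence $Q=\sigma^2Q=\sigma Q$. Thus $\chi$ maps the lattice $D_4$ on $\ve_1,\dots,\ve_4$ into $\Z/4$, contradicting Lemma \ref{cyclic}.

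Let $S=\tA_2+A_1$, so $n=3$. Then $R$ has rank at least 4 in $\Sigma^\perp=A_5$. If $R$ is $A_4$ or $A_3+A_1$, then $\Lambda_0$ has the same type, contradicting Lemma \ref{cyclic}. So $R=A_5$ and $g$ is a 6-cycle. Then $g^3$ is a product of three commuting reflections, with fixed lattice $D_4\oplus A_1\supset\Lambda_0=A_2\oplus A_1$. The two summands $A_1$ agree, as $D_4$ contains no $A_2+A_1$. So for $x\in D_4$ we have $x+gx+g^2x\in3A_2^*\subset M$. Lemma \ref{tools}(ii) gives $\chi(D_4)\subset\Z/3$, again contradicting Lemma \ref{cyclic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $k$ be any field and $n>2$. We combine Propositions \ref{key} and \ref{large} with \eqref{weil}. They give $|S|\leq12$, and $|S|\leq10$ if $p\neq3$. Moreover, $|S|\geq10$ implies that $p\in\{3,5\}$ or that $k$ contains a primitive third or fifth root of unity.

Suppose that $p=2$ and $\F_4\not\subset k$. Then $k$ contains no such root of unity. The group $J$ is not additive, as $n>2$, so $d_2(T),d_3(T)\leq1$. Hence $|S|=9$ implies $n=30$. In that case $J$ is an elliptic curve, since $\mathbb G_m$ has no point of order 2 in characteristic 2. This proves the upper bounds for $q\geq16$.

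Let $q\leq13$. The diagrams in Proposition \ref{large}(i) have $\overline L=E_8$ or $\overline L=E_6\oplus A_1$. By \eqref{fixed} they force $\Lambda_0=\Lambda$, so $|S|\leq9$ by Lemma \ref{small}. The case $q=2$ is Lemma \ref{two}. For the remaining cases we use the other parts of Lemma \ref{small}.

If $q=8$ and $|S|\geq8$, then $r=6$ and $a\geq2$. As $\Lambda_0$ is $E_6$ or $D_6$, the subsystem $\Sigma$ is imprimitive, so it is $3A_2$ or $2A_3$. Then $d_3(T)=2$ or $d_2(T)=2$, which we have just excluded.

If $q\leq5$ and $|S|\geq7$, then $r=5$ and $a=2$, so $\Sigma=2A_2+A_1$. This subsystem is primitive, so it spans $\Lambda_0$, contradicting \eqref{fixed}.

Let $q=3$ and $|S|\geq6$. If $\operatorname{rank}\Lambda_0=5$, then $n=7$. This is not a Coxeter number in rank at most 5, so $|S|=r\leq5$. Hence $\operatorname{rank}\Lambda_0=4$ and $S=2\tA_2$. Then $R=2A_2$, so $g^3=1$ and $(1+g+g^2)\Lambda\subset3L^*\subset M$. Thus $\chi(\Lambda)$ lies in the kernel of the trace $J(\F_{27})\to J(k)$, which has order at most $38/3$. This contradicts \eqref{count}.

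The bounds are attained by the examples in Section \ref{exout}.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{class}

Let $k$ be algebraically closed. By Proposition \ref{shape} we only need to consider $S=B(\Sigma)$ and $S=\tB(\Sigma)$. Call $S$ \emph{ordinary} if $d_\ell(T)\leq2$ for all $\ell$ and, when $p>0$, also $d_p(T)\leq1$.

\begin{proof}[Proof of Theorem \ref{thm3}]
If $S$ is ordinary, then $T$ embeds in an elliptic curve over $k$. So $S$ occurs, by Lemma \ref{generic} and Proposition \ref{construct}. By Lemma \ref{rank}, Table \ref{tab} and \eqref{divides}, the sets that are not ordinary are:
\begin{itemize}
\item $B(\Sigma)$ with $d_2(H)\geq3$, or with $p>0$ and $d_p(H)\geq2$;
\item $\tB(\Sigma)$ with $H$ not cyclic, or with $p\mid|H|$ and $\Sigma\neq A_2+4A_1$.
\end{itemize}
Note that $\mathcal N$ consists of the subsystems with $d_2(H)\geq2$.

Suppose that such a set occurs. By Proposition \ref{key} and \eqref{weil}, the group $J$ is additive, $n=p$, and $p$ divides $|H|$. For $\Sigma=8A_1$ we see this by taking for $\Lambda_0$ the primitive closure of seven components. Now $p\mid h(\Sigma)\leq n$, so $h(\Sigma)=n=p$ and $S=\tB(\Sigma)$. The candidates are therefore $2\tA_4$ for $p=5$; $3\tA_2$, $3\tA_2+A_1$ and $4\tA_2$ for $p=3$; and the imprimitive $m\tA_1$ with $4\leq m\leq8$ for $p=2$. For each of them $T$ is killed by $p$, by Lemma \ref{rank} and the order of $T$. We decide which of them occur.

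For $2\tA_4$, $4\tA_2$ and $8\tA_1$, the group $\Lambda/M=T$ embeds in $\mathbb G_a(k)$. So these occur.

For $3\tA_2$ and $4\tA_1$, embed $\Lambda/(M+p\Lambda)$ in $\mathbb G_a(k)$. The resulting map $\chi$ is injective on the direct summand $T=\overline L/M$ of $\Lambda/M$. Orthogonal projection identifies $\Lambda/\overline L$ with $A_2^*$ and $D_4^*$, respectively. The lattices $3A_2^*$ and $2D_4^*$ have minimal norms 6 and 4, so a root outside $\overline L$ is mapped outside $\chi(\overline L)$. Hence $\chi$ is regular with fiber $S$, and these sets occur too.

Suppose that $3\tA_2+A_1$ occurs for $p=3$. In the notation of Remark \ref{three}, let $v_1-v_2$ be the tenth root. It differs from $v_2-v_3$ by $3u-3v_2\in M+3\Lambda$, which $\chi$ kills. So there is an eleventh line through $P$, a contradiction.

Suppose that $m\tA_1$ occurs for $p=2$ with $m\geq5$. We may assume that $S$ contains $\ve_1\pm\ve_2$, $\ve_3\pm\ve_4$ and $\ve_5-\ve_6$. Then $\chi$ kills $2\ve_2$ and $2\Lambda$, hence all $2\ve_i$ as well as $2\eta=\sum\ve_i$. It follows that $\chi(\ve_5+\ve_6)=P$ and $\chi(\ve_7\pm\ve_8)=P$. So $m=8$.

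The sets that do not occur are thus exactly those listed in the theorem. There are $3+10$, $4+14$ and $9+26$ of them, out of $2\cdot76$.
\end{proof}

\begin{remark}\label{thirteen}
Over $\mathbb C$ we can avoid countably many closed subsets in the proof of Lemma \ref{generic}. So every $B(\Sigma)$ that occurs does so with $P$ of infinite order. There are fifteen subsystems of rank 8, of which $8A_1$ and $D_4+4A_1$ are excluded. This realizes all thirteen graphs left open in \cite[Theorem 1.4]{DW}.
\end{remark}

\section{Examples}\label{examples}

We now attain the upper bounds of Sections \ref{on} and \ref{out}. By Proposition \ref{construct} it suffices to give a regular equivariant $\chi$ with enough $\Gamma$-fixed roots in one fiber. Where no action of $\Gamma$ is specified, it is trivial.

\subsection{On the ramification curve}

\begin{example}[$p\neq2$]\label{onodd}
Choose a separable quartic $\delta=1+\delta_1s+\dots+\delta_4s^4\in k[s]$ such that $\min(4,(q-1)/2)$ of its roots are squares in $k^*$. For $q=3,5$ take $\delta=1-s^4$. For $b\in k$, define $a,c,d,e$ by
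$$2a=\delta_1,\quad4c=a^2+2b-\delta_2,\quad4d=2ab-\delta_3,\quad4e=b^2-\delta_4.$$
Then $\delta=(1+as+bs^2)^2-4s^2(c+ds+es^2)$. Choose $b$ with $ce(d^2-4ce)\neq0$. This excludes at most six values, and for $q=3,5$ we can take $b=1$. Put
$$f(u,x,v)=v^2x+v(u^2+aux+bx^2)+x(cu^2+dux+ex^2).$$
The plane cubic $f=0$ is smooth at $(0:0:1)$, and projection from this point has the separable discriminant $\delta$. So the cubic is smooth. It meets $u=0$ and $v=0$ transversally and avoids their common point. Hence $y^2=f(z^2,x,w^2)$ is a del Pezzo surface of degree 1.

The point $P=(0:0:0:1)$ is on the ramification curve and on the two lines $x=0$, $y=\pm z^2w$. Each root $s=t^2$ of $\delta$ with $t\in k^*$ gives two more $k$-lines through $P$:
$$x=sz^2,\qquad y=\pm tz\Bigl(w^2+\frac{1+as+bs^2}{2s}z^2\Bigr).$$
In total there are $\min(q+1,10)$.
\end{example}

\begin{example}[$p=2$]\label{oneven}
Take $J=\mathbb G_a$. Let $V=\{x_1,\dots,x_8\}\subset k^s$ be a subgroup of order 8 containing 1, and let $\xi\in k^s\setminus V$. As $\sum x_i=0$, there is a homomorphism with $\chi(\ve_i\pm\ve_j)=x_i+x_j$ and $\chi(\eta)=\xi$, and it is regular. Each pair $\{i,j\}$ with $x_i+x_j=1$ gives four roots $\pm\ve_i\pm\ve_j$ over $P=1$. For $q\geq16$ we take $V$ and $\xi$ inside $k$ and get sixteen $k$-lines.

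For $q\leq8$, let $\theta^4+\theta=1$ and $\omega=\theta^2+\theta\in\F_4\setminus\F_2$, and choose as follows.
$$\begin{array}{c|c|c|c}
q&V&x_7,\ x_8&(\sigma-1)V\\ \hline
2&\F_4+\F_2\theta&\theta,\ \omega&\F_4\\
4&\F_4+\F_2\theta&\theta,\ \theta+\omega&\F_2\\
8&\F_8&0,\ 1&0
\end{array}$$
Let $\xi$ satisfy $\xi^q+\xi=x_7+x_8$. The last column shows that $\xi\notin V$. Let $g$ permute the $\ve_i$ as $\sigma$ permutes the $x_i$, and then change the signs of $\ve_7$ and $\ve_8$. Then $g\eta=\eta-\ve_7-\ve_8$, so $\chi g=\sigma\chi$. The element $g$ fixes $\ve_i$ whenever $i\leq6$ and $x_i\in k$. This gives $4$, $8$, $12$ lines through $P$ defined over $k$, for $q=2,4,8$.
\end{example}

\subsection{Outside the ramification curve}\label{exout}

\begin{example}[$q\geq16$, and $p\in\{3,5\}$ or $k$ contains a primitive fifth root of unity]
If $p=3$, then $(\Z/3)^3$ embeds in $\mathbb G_a(k)$. This group is $\Lambda/M$ for $4\tA_2$, so we get twelve $k$-lines. Likewise, an embedding $(\Z/5)^2\to J(k)$ gives ten $k$-lines with diagram $2\tA_4$. For $p=5$ take $J=\mathbb G_a$. If $k$ contains a primitive fifth root of unity, the fine moduli curve $Y(5)$ is $\PP^1_k$ minus twelve points \cite{KM}. It has a $k$-point, which gives a suitable elliptic curve. Earlier examples with this diagram are in \cite[Example 4.1]{SvL} and \cite{MW}.
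\end{example}

\begin{example}[$q>16$, and $k$ contains a primitive third root of unity]
Choose $a,b,c\in k^*$ with distinct cubes and with $(a^3+b^3+c^3)^3\neq27(abc)^3$. These conditions say that a nonzero form of degree 21 does not vanish, so they can be met if $q>21$. For $q=19$ take $(1,2,-1)$.

Let $J$ be the member of the Hesse pencil $x^3+y^3+z^3=\lambda xyz$ through $Q=(a:b:c)$, with a flex as origin. It is smooth, and $J[3]\subset J(k)$. The nine involutions $Q'\mapsto Q_0-Q'$ with $Q_0\in J[3]$ each swap two coordinates up to third roots of unity. None of them fixes $Q$, so $6Q\neq0$.

Choose $P\in J[3]\setminus\{0,\pm3Q\}$. In the notation of Remark \ref{three} for $3\tA_2$, identify $E_6/M\cong(\Z/3)^2$ with $J[3]$ so that the nine roots go to $P$. Put $\chi(v_1)=Q+P$ and $\chi(v_2)=Q$, so that $\chi(v_3)=-2Q-P$. The roots $v_i-v_j$ go to $\pm P$ and $\pm3Q\pm P$. The other roots outside $E_6$ go into $\pm Q+J[3]$ or $\pm2Q+J[3]$. So $\chi$ is regular, and $v_1-v_2$ gives a tenth $k$-line through $P$. The field $\F_{16}$ is covered by the previous example.
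\end{example}

The next two examples need a nontrivial Galois action.

\begin{lemma}\label{extend}
Let $k=\F_q$, and let $\Pi$ be $\{2\}$, $\{3\}$, $\{5\}$ or $\{2,3\}$. Let $R=\sum_{\ell\in\Pi}A_{\ell-1}$, so that $\Lambda_0=R^\perp$ is $E_7$, $E_6$, $A_4$ or $A_5$. Suppose that
$$c_\ell:=|J(\F_{q^\ell})|/|J(k)|>|J(k)[\ell]|\qquad\text{for all }\ell\in\Pi.$$
Then every regular $\chi_0\colon\Lambda_0\to J(k)$ extends to a regular $\chi\colon\Lambda\to J(k^s)$ with $\chi g=\sigma\chi$, where $g$ is a Coxeter element of $R$.
\end{lemma}
\begin{proof}
Projection identifies $\Lambda/\Lambda_0$ with $\bigoplus A_{\ell-1}^*$. Identify $A_{\ell-1}^*$ with $\Z[\zeta]$, where $\zeta$ is a primitive complex $\ell$-th root of unity and $g$ acts as $\zeta$. The roots are the $\zeta^i-\zeta^j$, and they span the ideal $(1-\zeta)$. Lift $1\in A_{\ell-1}^*$ to $u_\ell\in\Lambda$. As a $\Z[g]$-module, $\Lambda$ is obtained from $\Lambda_0$ by adjoining the $u_\ell$, subject to relations $(1+g+\dots+g^{\ell-1})u_\ell=t_\ell\in\Lambda_0$.

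By Lang's theorem, exactly $c_\ell$ points of $J(\F_{q^\ell})$ have trace $\chi_0(t_\ell)$. At most $|J(k)[\ell]|$ of them are rational. Choose one that is not, and let it be $\chi(u_\ell)$. This defines an equivariant extension $\chi$.

Suppose that $\chi$ kills a root $\alpha$. Then $\alpha$ has a nonzero projection $\pi$ to some $A_{\ell-1}^*$. If $\alpha\in A_{\ell-1}$, then $\alpha$ generates the ideal $(1-\zeta)$. Otherwise $\pi$ has inner product $0$ or $\pm1$ with all roots of $A_{\ell-1}$. As $\ell\leq5$, it is then $\pm\zeta^i$ or $\pm(\zeta^i+\zeta^j)$ with $\zeta^i\neq\zeta^j$, hence a unit. If $m$ is the product of the other primes in $\Pi$, then $(1-g^m)\alpha=(1-\zeta^m)\pi$ generates $(1-\zeta)$. In both cases the $g$-stable group $\ker\chi$ contains $(1-g)u_\ell$. So $\chi(u_\ell)$ is rational, a contradiction.
\end{proof}

\begin{example}[$p\neq2$ and $q\geq11$]
For $S=2\tA_3+A_1$ we have $\overline L=E_7$, $|T|=16$ and $d_2(T)=2$. A generator of $H=\Z/4$ is represented by a root $x$ that is a sum of three minuscule weights, of norms $\frac34,\frac34,\frac12$ and heights $\frac32,\frac32,\frac12$. Then $4x\in L$ has height $2\bmod4$, so $x$ has order 8 in $T$. Thus $T\cong\Z/2\times\Z/8$.

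We use the classical family of elliptic curves with this torsion. Put $(a,b,c)=(s^2-1,2s,s^2+1)$, with $s\in k$ chosen so that $abc(a^2-b^2)\neq0$. This excludes at most nine values. Let $J$ be the curve $y^2=x(x+a^4)(x+b^4)$. The point $(a^2b^2,a^2b^2c^2)$ has order 4, and it lies in $2J(k)$ because all three factors are squares there. So $T$ embeds in $J(k)$, and we get a regular $\chi_0\colon E_7\to J(k)$ with nine roots over a point of order 4.

If $k$ is finite, Lemma \ref{extend} applies with $\Pi=\{2\}$, since $c_2\geq(\sqrt q-1)^2>4$. If $J(k)$ is infinite, use Lemma \ref{generic} instead. In the remaining case the pencil $|(O)+(\chi_0(t_2))|$ has infinitely many rational members, and only finitely many are non-reduced or supported in $J(k)$. So there is a quadratic point with trace $\chi_0(t_2)$. The proof of Lemma \ref{extend} then applies, with $\sigma$ the conjugation of its field of definition. In all cases we get nine $k$-lines.
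\end{example}

\begin{example}[$3\leq q\leq9$]
Apply Lemma \ref{extend} to the following data.
$$\begin{array}{c|c|c|c|c|c|c}
q&J(k)&\Pi&c_\ell&\Lambda_0&S&|S|\\ \hline
3&\Z/5&\{5\}&55&A_4&\tA_4&5\\
4&\Z/6&\{2,3\}&4,\ 9&A_5&\tA_5&6\\
5&\Z/6&\{2,3\}&6,\ 21&A_5&\tA_5&6\\
7&(\Z/3)^2&\{3\}&36&E_6&3\tA_2&9\\
8&\Z/12&\{3\}&39&E_6&\widetilde E_6&7\\
9&(\Z/3)^2&\{3\}&81&E_6&3\tA_2&9
\end{array}$$
In each row $\chi_0$ is the quotient map $\Lambda_0\to\Lambda_0/M\cong J(k)$. For $q=9$ we take $J=\mathbb G_a$, and for $q=7$ the curve $y^2=x^3+2$. In the other rows $J$ is any elliptic curve with the stated number of points. These exist by \cite[Theorem 4.1]{Wat}: if $|t|\leq2\sqrt q$, and $p\nmid t$ or $q=p$, then some elliptic curve over $\F_q$ has $q+1-t$ points.
\end{example}

\begin{example}[$q=2$]
Consider the surface
$$y^2+(z^3+z^2w+w^3)y=x(x+zw)(x+z^2).$$
It is smooth where $w=0$. A singular point with $w=1$ would satisfy $z^3+z^2+1=0$, $x^2=z^3$, $z^2y=x^2+z^2x$ and $y^2=z^4+z^5$. Squaring the third equation gives $z^6(z+1)^3=0$, contradicting the first. So the surface is smooth. The three lines $y=0$, $x\in\{0,zw,z^2\}$ contain the point $(0:0:0:1)$, which is outside the ramification curve.
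\end{example}

\begin{example}[$p=2$, $q\geq16$ and $\F_4\not\subset k$]
If an elliptic curve over $k$ has a $k$-point $P$ of order 30, then $\chi=\hgt(\cdot)P$ on $E_8$ gives nine $k$-lines through $P$. For finite $k$ such a curve exists by \cite[Theorem 4.1]{Wat}. Indeed, we have $q=32$ or $q\geq128$, so the Hasse interval contains a multiple of 30, and the corresponding trace is odd.

If there is no such curve, then $k$ is therefore infinite. Let $F$ be the nodal cubic $y^2+xy=x^3+x^2$. Then $J(k)$ is infinite and contains $J(\F_2)=\Z/3$, which is the group $T$ for $2\tA_2+2A_1$. Lemma \ref{generic} gives eight $k$-lines through a point of order 3.

The second case occurs for $k=\F_2(t)$. The curve $X_1(15)$ has genus 1, so an elliptic curve over $k$ with a $k$-point of order 15 would come from such a pair over $\F_2$, which Hasse's bound forbids.
\end{example}

\end{document}
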